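\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\pc}{pc}
\setlist[enumerate]{label={\rm(\roman*)}}

\title{Long properly coloured cycles below the Dirac threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an edge-coloured graph on $n$ vertices in which every vertex meets at least $d$ colours. Lo proved that if $d\ge(1/2+\varepsilon)n$ and $n$ is large, then $G$ has a properly coloured cycle of length at least $\min\{n,\lfloor 3d/2\rfloor\}$. We show that this conclusion holds for every $2$-connected $G$ with $d\ge C\sqrt n$, a range which is best possible up to the constant~$C$. In particular, it holds when $d\ge n/2$ and $n$ is large. Without assuming connectivity, we determine the guaranteed cycle length exactly for $d\ge C\sqrt n$, and we show that it is at least $d-C\log^2n$ for all $n$ and $d$.
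\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph with an edge-colouring $c$. A subgraph is \emph{properly coloured} if its edges at each vertex have distinct colours. The \emph{colour degree} $d^c_G(v)$ counts the colours on the edges at $v$, and $\delta^c(G)$ is its minimum over all vertices. We write $\pc(G)$ for the length of a longest properly coloured cycle, with $\pc(G)=0$ if there is none.

For uncoloured graphs, Dirac~\cite{Dirac} proved that a $2$-connected graph with $n$ vertices and minimum degree $d$ has a cycle of length at least $\min\{n,2d\}$, and Alon~\cite{Alon} treated graphs with no connectivity assumption. Edge-coloured graphs without properly coloured cycles were described by Grossman and H\"aggkvist~\cite{GH} for two colours and by Yeo~\cite{Yeo} in general. They can have arbitrarily large minimum colour degree~\cite{WangLi}, so the order of the graph has to be taken into account. Lo~\cite{LoDirac} found a properly coloured Hamilton cycle in large graphs with $\delta^c(G)\ge(2/3+\varepsilon)n$, and later extended this as follows.

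\begin{theorem}[Lo~\cite{Lo}]\label{thm:Lo}
For every $\varepsilon>0$ and all sufficiently large $n$, every edge-coloured graph $G$ on $n$ vertices with $\delta^c(G)\ge d\ge(1/2+\varepsilon)n$ satisfies $\pc(G)\ge\min\{n,\lfloor3d/2\rfloor\}$.
\end{theorem}

The length is optimal by an example from~\cite{LoPath}, which we call $L(n,d)$. Take a rainbow clique $X$ on $d$ vertices and an independent set $Y$ of $n-d\ge1$ vertices. Join each $x\in X$ to all of $Y$ in a new colour $c_x$. The minimum colour degree is $d$. A properly coloured cycle uses at most one edge from each $x\in X$ to $Y$, so its length is at most $\lfloor3d/2\rfloor$.

Very recently, Han, Li and Ning~\cite{HLN} proved Lo's conjecture~\cite{LoPath} that a connected graph with $\delta^c(G)\ge d$ has a properly coloured Hamilton cycle or a properly coloured \emph{path} of length $\lfloor3d/2\rfloor$. They obtain a Hamilton cycle for all $n\ge3$ when $d\ge2n/3$. To our knowledge, no sharp bound for long cycles was known for $d\le n/2$. Our main result is an edge-coloured version of Dirac's theorem on $2$-connected graphs.

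\begin{theorem}\label{thm:main}
There is a constant $C$ such that every $2$-connected edge-coloured graph $G$ on $n$ vertices with $\delta^c(G)\ge d\ge C\sqrt n$ satisfies $\pc(G)\ge\min\{n,\lfloor3d/2\rfloor\}$.
\end{theorem}

Minimum degree $n/2$ forces $2$-connectedness, so we can remove the $\varepsilon$ from Theorem~\ref{thm:Lo}.

\begin{corollary}\label{cor}
For all sufficiently large $n$, every edge-coloured graph $G$ on $n$ vertices with $\delta^c(G)\ge d\ge n/2$ satisfies $\pc(G)\ge\min\{n,\lfloor3d/2\rfloor\}$.
\end{corollary}

For integers $1\le d<n$, let $f(n,d)$ be the minimum of $\pc(G)$ over all edge-coloured graphs $G$ on $n$ vertices with $\delta^c(G)\ge d$. We determine this function in the same range.

\begin{theorem}\label{thm:f}
There is a constant $C$ such that the following holds for $C\sqrt n\le d<n$. Let $r\le d$ be the largest integer with $r(d+1)-\binom r2\le n$. Then
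\[
f(n,d)=\begin{cases}
\min\{n,\lfloor3d/2\rfloor\}&\text{if $n\le2d$ (that is, $r=1$)},\\
\min\{\lceil n/2\rceil,\lfloor3(d-1)/2\rfloor\}&\text{if $2d<n<3d$ (that is, $r=2$)},\\
\max\{\lceil n/r\rceil,d+1\}&\text{if $n\ge3d$ (that is, $r\ge3$)}.
\end{cases}
\]
\end{theorem}

In particular $f(2d+1,d)=d+1$ for large $d$, so the condition $d\ge n/2$ in Corollary~\ref{cor} is sharp. For sparser graphs, the results of~\cite{LoPath} give $f(n,d)\ge2d/3-O(\log n)$. Our last theorem gives the correct leading term. Together with disjoint unions of cliques, it shows that $f(n,d)=(1+o(1))d$ whenever $d/\log^2n\to\infty$ and $d/n\to0$.

\begin{theorem}\label{thm:sparse}
There is a constant $C$ such that $f(n,d)\ge d-C\log^2n$ for all $1\le d<n$.
\end{theorem}

We now give the examples showing sharpness. All edges have new, distinct colours unless stated otherwise.

For Theorem~\ref{thm:main}, take disjoint cliques $A_1,\dots,A_d$ of order $d+1$ and distinct vertices $u_i,v_i\in A_i$. Join $u_1$ to $u_2,\dots,u_d$. Join a new vertex $w$ to every $u_i$, and join it in red to every $v_i$. This graph is $2$-connected and has minimum colour degree $d$. A properly coloured cycle uses at most one red edge. If it uses $wv_i$, then it has at most three vertices outside $A_i$. If it uses none, then it lies in some $A_i$ or has length at most four. So $\pc(G)\le d+4$, and the conclusion of Theorem~\ref{thm:main} fails for $n=d^2+d+1$.

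For Theorem~\ref{thm:f}, take disjoint graphs $G_1,\dots,G_r$ with $\delta^c(G_i)\ge d+1-i$. For each $i$, join one vertex of $G_i$ to all vertices of $G_{i+1},\dots,G_r$ in a single new colour. The resulting graph has minimum colour degree at least $d$, and a properly coloured cycle cannot leave the first $G_i$ that it meets. Since $\sum_{i\le r}(d+2-i)\le n$, we can take the $G_i$ to be cliques of total order $n$, each of order at most $\max\{\lceil n/r\rceil,d+1\}$. For $r=2$ we can also take $G_1=K_{d+1}$ and $G_2=L(n-d-1,d-1)$. Together with $L(n,d)$, these graphs give all the upper bounds in Theorem~\ref{thm:f}.

The formula fails for $n=d^2+1$. Indeed, joining one vertex to $d$ copies of $K_d$, with one colour for each copy, gives $\pc(G)\le d$. Iterating this operation from a single vertex gives graphs with no properly coloured cycle and $d$ of order $\log n/\log\log n$; see~\cite{FLZ,WangLi}. We do not determine $f(n,d)$ exactly for $d<C\sqrt n$, and we do not know whether Corollary~\ref{cor} holds for all $n\ge3$.

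\section{Notation and sketch proof}\label{sec:sketch}

Throughout, $d$ and $K$ are positive integers, and $|G|$ is the order of $G$. For $S\subseteq V(G)$, let $d^c(v,S)$ be the number of colours on the edges from $v$ to $S$; we say that $v$ \emph{sends} these colours to $S$. For nonempty $S$, let $\delta^c(S):=\delta^c(G[S])$. We call $G$ \emph{$s$-split} if it has two disjoint nonempty vertex sets $S,S'$ with $\delta^c(S),\delta^c(S')\ge s$. A \emph{$d$-selection} assigns to each vertex $v$ a set $N^+(v)$ of $d$ neighbours that are joined to $v$ in distinct colours. A single vertex counts as a path with two ends.

We write $a\ll b$ to mean that $a>0$ is sufficiently small in terms of $b$. The constants implicit in $O(\cdot)$ are absolute. We use three known results. The last is the case $\varepsilon=1/20$ of \cite[Lemma~4.4]{Lo}.

\begin{theorem}[Yeo~\cite{Yeo}]\label{thm:Yeo}
A nonempty edge-coloured graph $G$ with no properly coloured cycle has a vertex that sends at most one colour to each component left by its deletion.
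\end{theorem}

\begin{theorem}[P\'osa~\cite{Posa}]\label{thm:Posa}
In a graph with $n\ge3$ vertices and minimum degree at least $(n+k)/2$, every matching with $k$ edges lies on a Hamilton cycle.
\end{theorem}

\begin{lemma}[Lo~\cite{Lo}]\label{lem:connect}
Let $G$ be a sufficiently large edge-coloured graph with $\delta^c(G)\ge0.55|G|+2$. For any distinct vertices $x,y$ and any colours $a,b$, there is a properly coloured path of length at most $400$ from $x$ to $y$ whose first colour is not $a$ and whose last colour is not $b$.
\end{lemma}

\subsection{Sketch proof}

The proof rests on five lemmas. The first deals with graphs containing a near-copy of $L(\lfloor3d/2\rfloor,d)$. A pair $(X,Y)$ of disjoint vertex sets is \emph{$(d,\eta)$-extremal} if there are colours $c_x$ $(x\in X)$ and subgraphs $J\subseteq G[X]$ and $J'\subseteq G[X,Y]$ such that
\begin{enumerate}[label={\rm(E\arabic*)}]
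\item $|X|$ and $|Y|$ are within $\eta d$ of $d$ and $d/2$, respectively;
\item $J$ is properly coloured, and each $x\in X$ has degree at least $|X|-\eta d$ in $J$ and meets no edge of colour $c_x$ in $J$;
\item each edge $xy$ of $J'$ with $x\in X$ has colour $c_x$, the edges of $J'$ at each $y\in Y$ have distinct colours, and in $J'$ each vertex misses at most $\eta d$ vertices of the other class.
\end{enumerate}
The following lemma, proved in Section~\ref{sec:extremal}, corresponds to \cite[Lemma~2.1]{Lo}. Here, however, $X\cup Y$ may be a tiny part of the graph.

\begin{lemma}\label{lem:extremal}
Let $1/d\ll\eta\ll\beta\le1/100$. Let $G_0$ be an induced subgraph of an edge-coloured graph $G$, with $\delta^c(G_0)\ge d$, and let $(X,Y)$ be a $(d,\eta)$-extremal pair in $G_0$. Suppose that $V(G)$ has an ordering which begins with $X\cup Y$ and in which every vertex outside $X\cup Y$ sends at least $\beta d$ colours to earlier vertices. Then $\pc(G)\ge\min\{|G|,\lfloor3d/2\rfloor\}$.
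\end{lemma}

Below $n/2$ we cannot expect to join the ends of two given paths. Instead, we fix $K$ edges to which every end can be joined. To \emph{attach $K$ handles} to an edge-coloured graph $H$ is to add a matching of coloured edges $z_1s_1,\dots,z_Ks_K$, the \emph{handles}, where $s_i\in V(H)$ and $z_i\notin V(H)$. A \emph{system} is a set of at most $K$ vertex-disjoint properly coloured paths in the enlarged graph which together contain all the handles. Each $z_i$ is an end of one of the paths; all other ends are \emph{free}. The next two lemmas, proved in Section~\ref{sec:closing}, turn paths into cycles.

\begin{lemma}\label{lem:closing}
Let $1/C\ll1/K\ll\beta\ll1$. Let $G$ be an edge-coloured graph on $n$ vertices with a $d$-selection. For each vertex $v$, let $M(v)\subseteq N^+(v)$ with $|M(v)|\ge C\log^2n$. Then $G$ has a nonempty induced subgraph $H$ such that
\begin{enumerate}
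\item every $v\in V(H)$ satisfies $|N^+(v)\setminus V(H)|\le\beta d$ and $M(v)\cap V(H)\ne\emptyset$;
\item $|H|\ge(1-\beta)n$, unless $G$ is $(1-\beta)d$-split;
\item $K$ edges of $G$ can be attached to $H$ as handles so that the vertices of every system lie on a properly coloured cycle of $G$.
\end{enumerate}
\end{lemma}

We take $M(v)=N^+(v)$ except in the proof of Theorem~\ref{thm:sparse}.

\begin{lemma}\label{lem:absorb}
Let $1/d\ll\gamma\ll\beta\ll1$. Let $G_0$ be an induced subgraph of an edge-coloured graph $G$, with $\delta^c(G_0)\ge d$ and $|G_0|\le1.6d$. Let $Z$ be a set of at most $\gamma d$ vertices. Then $G_0-Z$ has a properly coloured cycle $Q$ with $|Q|\le\beta d$ and the following property. For any set of at most $\gamma d$ vertex-disjoint properly coloured paths in $G-V(Q)$ with ends in $G_0$, some properly coloured cycle of $G$ covers $V(Q)$ and all these paths.
\end{lemma}

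In Section~\ref{sec:systems} we find a large system unless there is an extremal pair. No bound on $|H|$ is needed for this.

\begin{lemma}\label{lem:system}
Let $1/d\ll1/K\ll\beta\ll\eta\le1/100$. Attach $K$ handles to an edge-coloured graph $H$ with $\delta^c(H)\ge(1-\beta)d$. Then some system covers at least $\min\{|H|,3d/2\}$ vertices of $H$, or $H$ has a $(d,\eta)$-extremal pair.
\end{lemma}

These lemmas settle the case in which $G$ is not split. In general, they produce a \emph{core}, by which we mean a vertex set $A$ with $|A|\le1.6d$ and $\delta^c(A)\ge0.9d$. Note that $X\cup Y$ is a core if $(X,Y)$ is $(d,1/100)$-extremal. A cycle that crosses two cores can be made long. In Section~\ref{sec:cores} we combine this fact with Theorem~\ref{thm:Yeo} to obtain the following structure.

\begin{lemma}\label{lem:partition}
Let $1/d\ll\gamma\ll\beta\ll1$. Let $G$ be an edge-coloured graph with $\delta^c(G)\ge d$ and $\pc(G)<3d/2$. Suppose that $G$ has $k$ disjoint cores, where $1\le k\le\gamma d$, and that $\delta^c(S)<(1-\beta)d$ for every nonempty set $S$ disjoint from them. Then $V(G)$ has a partition into connected sets $B_1,\dots,B_k$, each containing one of these cores, such that for every $i$,
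\begin{enumerate}
\item each component of $G[B_{i+1}\cup\dots\cup B_k]$ has at most one neighbour in $B_i$;
\item if $z\in B_i$ has neighbours in exactly $p\ge1$ of $B_{i+1},\dots,B_k$, then $d^c(z,B_i)\ge\beta d/(4p)$.
\end{enumerate}
\end{lemma}

\subsection{Proofs of the theorems}

We first record two consequences of these lemmas.

\begin{lemma}\label{lem:core}
Let $1/d\ll\beta\ll1$. Every edge-coloured graph $G$ with $|G|\le d^2$, $\delta^c(G)\ge(1-\beta)d$ and $\pc(G)<3d/2$ has a core.
\end{lemma}

\begin{proof}
Let $1/d\ll1/K\ll\beta$. Lemma~\ref{lem:closing} gives a subgraph $H$ with $\delta^c(H)\ge(1-2\beta)d$, and handles for which every system has fewer than $3d/2$ vertices. By Lemma~\ref{lem:system}, either $|H|<3d/2$ or $H$ has a $(d,1/100)$-extremal pair. Both outcomes give a core.
\end{proof}

\begin{lemma}\label{lem:unsplit}
Let $1/d\ll\gamma\ll\beta\le1/100$. Let $G$ be an edge-coloured graph with $|G|\le d^2$, and let $E=\{v_1,\dots,v_q\}\subsetneq V(G)$, where $0\le q\le\gamma d$ and $d^c_G(v_j)\ge3j$ for all $j$. Suppose that $G_0:=G-E$ has $\delta^c(G_0)\ge d$ and is not $(1-\beta)d$-split. Then $\pc(G)\ge\min\{|G|,1.4d\}$. If moreover $d^c_G(v_j)\ge2\beta d$ for all $j$, then $\pc(G)\ge\min\{|G|,\lfloor3d/2\rfloor\}$.
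\end{lemma}

\begin{proof}
Let $\gamma\ll1/K\ll\beta'\ll\eta\ll\beta$. Suppose first that $G_0$ has a $(d,\eta)$-extremal pair $(X,Y)$. Then $\delta^c(X\cup Y)\ge(1-\beta)d$. As $G_0$ is not $(1-\beta)d$-split, every nonempty $S\subseteq V(G_0)\setminus(X\cup Y)$ has a vertex sending more than $\beta d$ colours to $V(G_0)\setminus S$. So $V(G_0)$ can be ordered as in Lemma~\ref{lem:extremal}, which gives $\pc(G_0)\ge1.4d$. Under the additional hypothesis, we can append $E$ to this ordering and apply Lemma~\ref{lem:extremal} to $G$ itself.

Now suppose that there is no such pair. We show that $\pc(G)\ge\min\{|G|,3d/2\}$. If $|G_0|>1.6d$, then Lemma~\ref{lem:closing}, applied to $G_0$ with $\beta'$, gives a subgraph $H$ with $|H|\ge3d/2$. We are then done by Lemmas~\ref{lem:system} and~\ref{lem:closing}(iii).

So let $|G_0|\le1.6d$. We build a properly coloured linear forest $L$. For $j=1,\dots,q$ in turn, add $v_j$ if it is absent, and join it to new vertices until it has degree two. Before step $j$ the forest has at most $3(j-1)$ vertices, so this is possible. Now $L$ covers $E$ and its ends lie in $G_0$. Apply Lemma~\ref{lem:absorb} with $3\gamma$, $\beta'$ and $Z=V(L)$ to obtain a cycle $Q$. Let $H:=G_0-V(L)-V(Q)$, so that $\delta^c(H)\ge(1-2\beta')d$. By Lemma~\ref{lem:system} with artificial handles, at most $K$ disjoint properly coloured paths in $H$ cover at least $\min\{|H|,3d/2\}$ vertices. Absorb these paths and those of $L$ into $Q$.
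\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:f}]
Let $1/C\ll\gamma\ll\beta\ll1$. Let $G$ have $n$ vertices and $\delta^c(G)\ge d\ge C\sqrt n$. Since $n>d$, we have $d>C^2$. Only the lower bounds remain to be proved, so assume that $\pc(G)<3d/2$.

Take a family of disjoint cores with as many members as possible, say $k$. By Lemma~\ref{lem:core}, every set $S$ with $\delta^c(S)\ge(1-\beta)d$ contains a core. Also $1\le k\le n/(0.9d)\le\gamma d/2$. Hence Lemma~\ref{lem:partition} gives a partition $B_1,\dots,B_k$.

Let $E_i$ be the set of vertices of $B_i$ with a neighbour in a later part. By Lemma~\ref{lem:partition}(i), $|E_i|\le k-i$, and each vertex of $B_i$ has at most $i-1$ neighbours in earlier parts. As $B_i\ne E_i$, it follows that
\begin{equation}\label{eq:parts}
|B_i|\ge d+2-i\qquad\text{and}\qquad\delta^c(B_i\setminus E_i)\ge d':=d-k+1.
\end{equation}
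The graph $G[B_i\setminus E_i]$ is not $(1-\beta/20)d'$-split, since otherwise $B_i$ would contain two disjoint cores, contrary to the choice of $k$.

List $E_i$ as $v_1,v_2,\dots$ in nondecreasing order of $d^c(\cdot,B_i)$. Each later part has at most one neighbour in $B_i$, so one of $v_1,\dots,v_j$ has neighbours in at most $k/j$ later parts. By Lemma~\ref{lem:partition}(ii), $d^c(v_j,B_i)\ge j\beta d/(4k)$. This is at least $3j$, and it is at least $\beta d/8$ if $k\le2$. So Lemma~\ref{lem:unsplit}, applied to $G[B_i]$ with $d'$ and $\beta/20$, gives for every $i$
\begin{equation}\label{eq:final}
\pc(G)\ge\begin{cases}\min\{|B_i|,\lfloor3d'/2\rfloor\}&\text{if $k\le2$},\\ \min\{|B_i|,1.4d'\}&\text{in all cases}.\end{cases}
\end{equation}

If $G$ is $2$-connected, then $k=1$ by Lemma~\ref{lem:partition}(i). This proves Theorem~\ref{thm:main}.

In general, \eqref{eq:parts} gives $n\ge k(d+1)-\binom k2$, so $k\le r$. Hence a largest part has at least $\max\{\lceil n/r\rceil,d+1\}$ vertices. For $r\le2$, Theorem~\ref{thm:f} follows from \eqref{eq:final}. For $r\ge3$, the maximality of $r$ gives $n<(r+1)d$. Then $\max\{\lceil n/r\rceil,d+1\}\le4d/3+1\le1.4d'$, and \eqref{eq:final} again suffices.
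\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $1/C\ll1/K\ll\beta\ll1$ and $s:=(C/100)\log^2n$. Let $G$ have $n$ vertices and a $d$-selection. We may assume that $d>100s$. By Theorem~\ref{thm:Lo}, every core $A$ satisfies $\pc(G[A])\ge\min\{|A|,d\}$. Put
\[
M(u):=\{v\in N^+(u):|N^+(u)\cap N^+(v)|<0.95d\}.
\]
If $|M(u)|<s$ for some $u$, then $N^+(u)\setminus M(u)$ is a core with at least $d-s$ vertices, and we are done. Otherwise let $H$ be given by Lemma~\ref{lem:closing}. It contains vertices $u$ and $v\in M(u)$, so $|H|\ge|N^+(u)\cup N^+(v)|-2\beta d\ge d$. By Lemma~\ref{lem:system}, there is a system with at least $d$ vertices or a $(d,1/100)$-extremal pair. The latter forms a core with at least $d$ vertices. In both cases $\pc(G)\ge d$.
\end{proof}

\section{Extremal case}\label{sec:extremal}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Call an edge $xv$ with $x\in X$ and $v\notin X$ \emph{plain} if $c(xv)=c_x$, and \emph{special} otherwise. Give weight $1$ to the edges of $G-X$, weight $1/2$ to the special edges, and weight $0$ to all others. Let $t:=d-|X|\le\eta d$.

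\begin{claim}\label{clm:forest}
There is a properly coloured linear forest $L$ with $O(\eta d)$ vertices and weight at least $3t/2$, such that $L$ has no edge inside $X$ and every vertex of $X\cap V(L)$ has degree one in $L$.
\end{claim}

\begin{proof}[Proof of claim]
We may assume that $t>0$, and we work in $G_0$. Every $y\in Y$ has at least $t$ neighbours outside $X$. Every $x\in X$ meets at least $d-(|X|-1)-1=t$ special edges. Call $v\notin X$ \emph{popular} if it has at least $\beta d$ neighbours in $Y$, and \emph{rich} if its non-plain edges have at least $\beta d$ colours. If $v\notin X$ is not rich, then it meets more than $(1-\beta)d$ plain edges, and hence at most $\beta d$ special edges.

Let $Z$ be the set of vertices that are both popular and rich, keeping only $t$ of them if there are more. Put $t':=t-|Z|$. We first find a forest of the required form which avoids $Z$ and has weight at least $3t'/2$. Assume that $t'>0$. There are three cases.

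Suppose that fewer than $3t'/4$ vertices outside $Z$ are popular. Then each $y\in Y$ has at least $t'/4$ unpopular neighbours outside $X$. Take a maximal matching among the edges joining $Y\setminus Z$ to unpopular vertices outside $X$. If it has fewer than $2t'$ edges, then it misses at least $d/3$ vertices of $Y\setminus Z$, and it covers all their unpopular neighbours outside $X$. This gives $(d/3)(t'/4)\le4t'\beta d$, which is false. So we may take $2t'$ of its edges.

Suppose that fewer than $3t'/4$ vertices outside $Z$ are rich. Then each $x\in X$ has at least $t'/4$ special edges to vertices that are not rich. A maximal matching of such edges has at least $3t'$ edges, since otherwise $(d/2)(t'/4)\le3t'\beta d$ in the same way. We take $3t'$ of them.

Otherwise, we can choose $\lceil3t'/2\rceil$ vertices outside $Z$, each popular or rich. Give each popular one an edge to $Y$, and each rich one two non-plain edges of different colours. As $\eta\ll\beta$, the other ends can be chosen greedily to be distinct new vertices outside $Z$. Each chosen vertex contributes weight at least one.

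Finally, give each vertex of $Z$ an edge to $Y$ and a non-plain edge of another colour, again going to distinct new vertices. This adds weight at least $3|Z|/2$.
\end{proof}

Add $O(\eta d)$ isolated vertices outside $X\cup Y$ to $L$, so that
\begin{equation}\label{eq:cover}
|X\cup Y\cup V(L)|\ge\min\{|G|,3d/2\}.
\end{equation}
We now extend the paths of $L$, keeping them disjoint and properly coloured. While some end lies outside $X\cup Y$, take the latest such end in the ordering and extend it to an unused earlier vertex. A used earlier vertex is either a vertex of $L$ or a current end. So there are only $O(\eta d)$ vertices and one colour to avoid, and the extension exists. Next extend each end in $Y$ by an edge of $J'$. Lastly, extend each end $x\in X$ whose last edge is special by a path $xyx'$ in $J'$.

Call the resulting forest $L'$. It meets $X\cup Y$ in $O(\eta d)$ vertices. Each of its paths begins and ends in $X$ with plain edges, and every vertex of $X\cap V(L')$ meets a plain edge of $L'$.

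Let $X':=X\setminus V(L')$, and choose $Y'\subseteq Y\setminus V(L')$ as large as possible subject to $|Y'|\le|X'|/2$. Then $|Y'|\ge d/3$. By (E3) and Hall's theorem, $J'$ has perfect matchings from $Y'$ to each of two disjoint subsets of $X'$ of size $|Y'|$. Add the resulting paths $xyx'$ to $L'$, obtaining $L''$.

Delete from $J$ the interior vertices of the paths of $L''$. For each of these paths, put an auxiliary edge between its ends, replacing any existing edge. The auxiliary edges form a matching, so by (E2) and Theorem~\ref{thm:Posa} they lie on a Hamilton cycle. Replacing them by the paths gives a cycle $Q$ of $G$ which contains $X$ and $L''$. It is properly coloured by~(E2).

If $Y'=Y\setminus V(L')$, then we are done by \eqref{eq:cover}. Otherwise all but at most one vertex of $X$ meet a plain edge of $Q$. Moreover $Q$ has weight at least $3t/2$. Summing the degrees in $Q$ of the vertices outside $X$, we get $2|V(Q)\setminus X|\ge|X|-1+3t$. Thus $|Q|\ge(3d-1)/2$, and so $|Q|\ge\lfloor3d/2\rfloor$.
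\end{proof}

\section{Closing and absorbing}\label{sec:closing}

To prove Lemma~\ref{lem:closing}, we construct a random digraph whose directed paths are properly coloured. We then repeatedly halve the vertex set until each of several sparse random sets has a vertex that can be reached from everywhere.

\begin{proof}[Proof of Lemma~\ref{lem:closing}]
Let $V(G)=[n]$, $\rho:=\beta/(4K)$ and $p:=\rho/16$. Note that $n$ is large, as $n>d\ge C\log^2n$. Put each vertex independently into at most one of the classes $R_1,\dots,R_{2K}$, choosing each class with probability $\rho$. Let $R:=R_1\cup\dots\cup R_K$. Independently, for each vertex $v$ and each colour at $v$, \emph{mark} that colour at $v$ with probability $p$.

An \emph{arc} is an ordered pair $uv$ with $v\in N^+(u)$. It is \emph{blocked} if $c(uv)$ is marked at $v$. It is \emph{open} if it is not blocked and $c(uv)$ is marked at $u$. A directed path of open arcs enters each interior vertex in an unmarked colour and leaves it in a marked one, so it is properly coloured.

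Call $N^+(u)$ and $M(u)$ the \emph{test sets} of $u$. By Chernoff's bound, with probability at least $3/4$ we have $|R|\le\beta n$ and, for all $i$, all $u$ and both test sets $S$ of $u$,
\begin{equation}\label{eq:chernoff}
\rho|S|/2\le|S\cap R_i|\le2\rho|S|,\qquad|\{v\in S:uv\text{ is blocked}\}|\le2p|S|.
\end{equation}

For $U,Z\subseteq[n]$, let $B_i(Z,U)$ be the set of vertices from which some directed path of open arcs in $U$ leads to $Z\cap U$, with all vertices after the first in $R_i$. We allow paths of length zero. An \emph{instruction} is a pair $(i,Z)$, where $i\le2K$ and $Z$ is an interval of $[n]$. Applying it to $U$ deletes $B_i(Z,U)$. Call a set \emph{attainable} if it is obtained from $[n]$ by at most $\log_2n+1$ instructions.

\begin{claim}\label{clm:attain}
With probability at least $3/4$, the following holds for every attainable $U$, every $u\in U$ and both test sets $S$ of $u$. There are at most $2p|S|$ unblocked arcs from $u$ to $S\setminus U$.
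\end{claim}

\begin{proof}[Proof of claim]
Fix $u$, $S$ and a sequence of instructions. Condition on the marks at all vertices other than $u$. Run the instructions on $[n]\setminus\{u\}$, deleting one vertex at a time and revealing its class only when it is deleted. This is possible because, under $(i,Z)$, a vertex is due for deletion exactly when it lies in $Z$ or has an open arc to a vertex of $R_i$ already deleted under this instruction. If $u$ survives the true process, then the two processes delete the same vertices under each instruction.

Whenever a vertex $v\in S$ with $uv$ unblocked is deleted under $(i,Z)$, reveal also whether $c(uv)$ is marked at $u$. These colours are distinct for distinct $v$. So, with conditional probability $p\rho$, we have $v\in R_i$ and $uv$ is open, in which case $u$ does not survive. Hence the probability that $u$ survives more than $2p|S|$ such deletions is at most
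\[
(1-p\rho)^{2p|S|}\le\exp(-2p^2\rho C\log^2n).
\]
There are at most $2n(2Kn^2+1)^{\log_2n+1}$ choices of $u$, $S$ and the sequence. A union bound proves the claim.
\end{proof}

Fix an outcome for which both events hold. For $U$, $u$ and $S$ as in the claim, we have
\begin{equation}\label{eq:loss}
|\{v\in S:v\notin U\text{ or $uv$ is blocked}\}|\le4p|S|=\rho|S|/4.
\end{equation}

Start with $U=[n]$. Suppose that, for some $i$, no $z\in U$ satisfies $B_i(\{z\},U)=U$. Let $j$ be least with $B_i([j],U)=U$. Since $B_i([j],U)=B_i([j-1],U)\cup B_i(\{j\},U)$, the sets
\[
U\setminus B_i([j-1],U)\qquad\text{and}\qquad U\setminus B_i(\{j\},U)
\]
are disjoint. Both are nonempty. Replace $U$ by the smaller one and repeat. There are at most $\log_2n$ steps, so all the sets that arise are attainable. At the end we have a nonempty set $U$ and vertices $z_i\in U$ with $B_i(\{z_i\},U)=U$ for all $i\le2K$. As $|U|>1$ by \eqref{eq:loss}, we have $z_i\in R_i$.

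Let $H:=G[U\setminus R]$. By \eqref{eq:chernoff} and \eqref{eq:loss}, every test set $S$ of a vertex of $U$ has $|S\setminus V(H)|\le\beta|S|$. So $H$ is nonempty and (i) holds. If any step was made, then the two sets of the first step show that $G$ is $(1-\beta)d$-split. Otherwise $|H|=n-|R|\ge(1-\beta)n$. This proves~(ii).

For $i\le K$ we have $z_i\in B_{K+i}(\{z_{K+i}\},U)$, so there is an open arc $z_is_i$ with $s_i\in U\cap R_{K+i}\subseteq V(H)$. Take these edges as the handles.

Consider a system. If it has fewer than $K$ paths, then some path has two handles, and we delete an edge between them. So we may assume that there are exactly $K$ paths. Then there are as many paths with two handles as with none. List these paths alternately, starting with one that has no handle. Follow them by the paths with one handle, each directed towards its handle. In the resulting cyclic order, every junction is between a free end and some $z_i$, and each $z_i$ occurs once.

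Let $u$ be the free end at the junction with $z_i$. By \eqref{eq:chernoff} and \eqref{eq:loss}, there are at least two unblocked arcs from $u$ to $U\cap R_i$. Choose one whose colour differs from that of the edge already at $u$, if there is one. Then follow open arcs within $R_i$ to $z_i$. Every vertex of $R_i$ on this route, including $z_i$, is entered in an unmarked colour and left in a marked one. The classes $R_1,\dots,R_K$ are disjoint from each other and from $H$, so doing this at every junction proves (iii).
\end{proof}

Lemma~\ref{lem:absorb} is a variant of \cite[Lemma~2.2]{Lo} in which the paths may leave $G_0$. The proof uses the absorbers of~\cite{LoDirac,Lo} and the method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Let $\gamma\ll\alpha\ll\beta$, and fix a $d$-selection in $G_0$. For $x,y\in V(G_0)$, possibly equal, an \emph{$(x,y)$-absorber} is a properly coloured path $u_1u_2u_3u_4$ in $G_0-(Z\cup\{x,y\})$ such that
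\[
u_2\in N^+(x),\quad u_3\in N^+(y),\quad c(u_1u_2)\ne c(u_2x),\quad c(u_3u_4)\ne c(u_3y).
\]
Any two sets $N^+(\cdot)$ share at least $0.4d$ vertices. Choosing $u_2,u_3,u_1,u_4$ in this order, we find at least $d^4/4$ absorbers for each pair.

Select each ordered quadruple of vertices of $G_0$ independently with probability $\alpha d^{-3}$. By the inequalities of Chernoff and Markov, with positive probability we select $O(\alpha d)$ quadruples, with $O(\alpha^2d)$ intersecting pairs, including at least $\alpha d/8$ absorbers for each $(x,y)$. Discard those that meet another or are not absorbers. This leaves a family of disjoint properly coloured paths containing at least $\alpha d/10$ absorbers for each pair.

Deleting at most $2\beta d$ vertices from $G_0$ leaves a graph to which Lemma~\ref{lem:connect} applies. So we can join these paths, one at a time, into a properly coloured cycle $Q$ in $G_0-Z$ with $|Q|=O(\alpha d)\le\beta d$.

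Let $P$ be a path from $x$ to $y$ that is to be absorbed. For all but at most two $(x,y)$-absorbers in the family, $u_1u_2Pu_3u_4$ is properly coloured. As $\gamma\ll\alpha$, we can use a different absorber for each path.
\end{proof}

\section{Properly coloured path systems}\label{sec:systems}

As in Lo's analysis of $1$-path-cycles~\cite[Section~5]{Lo}, we switch edges and study the ends that can arise. Having many short paths allows us to make several switches independently and without creating cycles.

\begin{proof}[Proof of Lemma~\ref{lem:system}]
Fix a $\lceil(1-\beta)d\rceil$-selection in $H$. Choose a system $\mathcal P$ with as many vertices as possible and, subject to this, with $\sum_{P\in\mathcal P}|P|^2$ minimum. Let $W$ be its vertex set and let $m:=|W|$. Suppose that $\mathcal P$ covers fewer than $\min\{|H|,3d/2\}$ vertices of $H$. Then $m\le3d/2+K$. Since an uncovered vertex could be added as a new path,
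\begin{equation}\label{eq:K}
\text{every system with $m$ vertices has exactly $K$ paths.}
\end{equation}

Let $h(\ell)$ be the number of paths of $\mathcal P$ with more than $\ell$ vertices, and let $\ell_j:=2^{-j}\beta d$ for $0\le j\le4/\beta$. A path $P$ contributes at most $2|P|$ to $\sum_j\ell_jh(\ell_j)$, so this sum is at most $4d$. Hence some $\ell=\ell_j$ satisfies
\begin{equation}\label{eq:scale}
\ell\le\beta d,\qquad\ell h(\ell)\le\beta d,\qquad h(\ell)\le2^{4/\beta}\le K/4.
\end{equation}
Call a path of $\mathcal P$ \emph{short} if it has at most $\ell$ vertices, and \emph{long} otherwise. At most $K/2$ paths have no free end, so at least $K/4$ short paths have one.

A \emph{port at $v$} is a pair $\pi=(v,vv')$, where $v$ and $v'$ are consecutive interior vertices of a short path. Its \emph{mate} is $\bar\pi:=(v',vv')$. For a set $T$ of ports, let $\overline T$ be the set of their mates. An edge at $v$ \emph{fits} $\pi$ if its colour differs from that of the path edge which remains at $v$ when $vv'$ is deleted. An edge at a free end fits that end if its colour differs from that of the path edge there, if any. Two ports or free ends are \emph{linked} if they lie on different paths and are joined by an edge of $H$ that fits both.

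Let $W_0$ be the set of vertices with two ports. It contains all but at most $4K$ vertices of the short paths. Every edge at a vertex of $W_0$ fits at least one of its ports. For a port or free end $\pi$ at $v$, let $D(\pi)$ be the set of $x\in N^+(v)\cap W_0$ such that $x$ is not on the path containing $v$ and $vx$ fits $\pi$. Thus $\pi$ is linked to a port at every vertex of $D(\pi)$.

We define four sets.
\begin{itemize}
\item $T_1$ is the set of ports linked to free ends of at least eight short paths.
\item $T_2$ is the set of ports linked to ports of $\overline{T_1}$ on at least eight paths.
\item $Y_1$ is the set of vertices with two ports in $\overline{T_1}$.
\item If $Y_1$ meets at least eight paths, then $T_3$ is the set of ports with fitting edges to at least two vertices of $H-W$. Otherwise $T_3=\emptyset$.
\end{itemize}
Let $T:=T_1\cup T_2\cup T_3$. For $\pi\in T$, we can \emph{expose} $\bar\pi$ as follows. Delete the edge of $\pi$, and then do one of the following.
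\begin{itemize}
\item If $\pi\in T_1$, join $\pi$ to a linked free end of a short path.
\item If $\pi\in T_2$, expose a port of $\overline{T_1}$ linked to $\pi$ by the first rule, and join it to $\pi$.
\item If $\pi\in T_3$, join $\pi$ by a fitting edge to a vertex of $H-W$. Also delete a vertex of $Y_1$. The mates of its two ports lie in $T_1$; join each of them to a linked free end of a short path.
\end{itemize}
We make every choice on a short path that is not yet involved. Each resulting piece of a path then receives at most one new edge, so no cycle arises. We obtain a system with $m$ vertices and $K$ paths in which $\bar\pi$ has become a free end, with the same fitting edges. At most four paths of $\mathcal P$ are involved, and all are short.

\begin{claim}\label{clm:ports}
The following hold.
\begin{enumerate}
\item No two ports of $\overline T$ are linked, and $T_1\cap\overline{T_1}=\emptyset$.
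\item If $\pi\in\overline T$ or $\pi$ is a free end of a short path, then $|D(\pi)|\ge d-O(\beta d)$.
\item $|T|\le d+O(\beta d)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
Two ports of $\overline T$ on different paths can be exposed using disjoint sets of paths, since each choice has to avoid at most seven paths. If both need a vertex of $H-W$, we take distinct ones. If the two ports were linked, then joining them would contradict \eqref{eq:K}. If $\pi,\bar\pi\in T_1$, then we can delete their edge and join them to free ends of two further paths, which also contradicts \eqref{eq:K}. This proves (i).

For (ii), let $v$ be the vertex of $\pi$, and expose $\pi$ if it is a port. Now $v$ is a free end of a path $Q$ with $|Q|\le4\ell$, and the sum of squares has grown by at most $16\ell^2$. Let $x\in N^+(v)$ be such that $vx$ fits $\pi$. By the maximality of $m$, the vertex $x$ lies in the new system, which has at most one vertex outside $W$.

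Suppose that $x$ lies on a long path and has at least $8\ell$ of its vertices on each side. Delete one of the two path edges at $x$, keeping one whose colour is not $c(vx)$, and add $vx$. This cuts the long path into pieces of orders $a,b\ge8\ell$ and joins $Q$ to the first. The sum of squares changes by
\[
(a+|Q|)^2+b^2-(a+b)^2-|Q|^2=2a(|Q|-b)\le-64\ell^2,
\]
contrary to the choice of $\mathcal P$. So at most $(16\ell+2)h(\ell)$ such vertices $x$ lie on long paths. Now (ii) follows from \eqref{eq:scale}.

For (iii), assume that $T\ne\emptyset$. Let $S$ and $S'$ be the sets of vertices with exactly two ports and exactly one port in $\overline T$, respectively. By (i), $D(\pi)\cap S=\emptyset$ for all $\pi\in\overline T$. Also, if $\pi,\pi'\in\overline T$ are at $v,v'\in S'$, then we cannot have both $v'\in D(\pi)$ and $v\in D(\pi')$. By averaging, some $\pi\in\overline T$ has $|D(\pi)\cap S'|\le|S'|/2$. Therefore
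\[
m\ge|D(\pi)|+|S|+|S'|/2=|D(\pi)|+|T|/2,
\]
and (iii) follows from (ii).
\end{proof}

Choose one free end on each of at least $K/4$ short paths. These ends have at most $14m$ links to ports outside $T_1$ in total, so one of them has at most $56m/K\le\beta d$ such links. By Claim~\ref{clm:ports}(ii), at least $d-O(\beta d)$ vertices of $W_0$ have a port in $T_1$.

Let $X_1$ be the set of vertices of $W_0$ with one port in $T_1$ and the other, the \emph{spare} port, outside $T$. By Claim~\ref{clm:ports}(iii),
\begin{equation}\label{eq:X}
|X_1|=d+O(\beta d),\quad\text{and only $O(\beta d)$ ports of $T$ are at vertices outside $X_1$.}
\end{equation}
For $x\in X_1$, let $c_x$ be the colour of the edge of its port in $T_1$. An edge at $x$ fits the spare port if and only if its colour is not $c_x$.

Let $\pi\in\overline{T_1}$ be a port at $v$. Call a pair $(\pi,x)$ \emph{typical} if $x\in D(\pi)\cap X_1$ and $c(vx)=c_x$.

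\begin{claim}\label{clm:typical}
All but $O(\beta d^2)$ pairs in $\overline{T_1}\times X_1$ are typical. Moreover, $X_1\cap Y_1=\emptyset$, $|Y_1|=d/2+O(\sqrt\beta d)$ and $|W\setminus(X_1\cup Y_1)|=O(\sqrt\beta d)$.
\end{claim}

\begin{proof}[Proof of claim]
We have $|\overline{T_1}|=d+O(\beta d)$. So there are at least $d^2-O(\beta d^2)$ pairs $(\pi,x)$ with $\pi\in\overline{T_1}$ and $x\in D(\pi)$. If such a pair is not typical, then either $x\notin X_1$ and $x$ has a port in $T$, or $\pi$ is linked to a port at $x$ outside $T$. By \eqref{eq:X}, there are $O(\beta d^2)$ pairs of the first kind. A port outside $T_2$ is linked to at most $14\ell$ ports of $\overline{T_1}$, so there are $O(\beta d^2)$ pairs of the second kind. This proves the first assertion.

Let $I$ be the set of $x\in X_1$ with a port $\pi_x\in\overline{T_1}$. By Claim~\ref{clm:ports}(i), $\pi_x$ is the spare port; in particular $X_1\cap Y_1=\emptyset$. For distinct $x,x'\in I$, typicality of $(\pi_x,x')$ requires $c(xx')\ne c_x$, whereas typicality of $(\pi_{x'},x)$ requires $c(xx')=c_x$. Hence $\binom{|I|}2=O(\beta d^2)$.

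It follows that at least $d-O(\sqrt\beta d)$ ports of $\overline{T_1}$ are at vertices of $W\setminus X_1$. This set has at most $d/2+O(\beta d)$ vertices, which gives the remaining assertions.
\end{proof}

Let $J'$ consist of the edges $xy$ of colour $c_x$ with $y\in Y_1$ and $x\in X_1\cap N^+(y)$. Its edges at each $y$ have distinct colours. By Claim~\ref{clm:typical}, it misses $O(\beta d^2)$ pairs of $X_1\times Y_1$.

Since $|Y_1|>8\ell$, the set $Y_1$ meets at least eight paths. The spare port of each $x\in X_1$ is not in $T_3$, so $|N^+(x)\setminus W|\le2$. Also, $N^+(x)$ contains at most one vertex joined to $x$ in colour $c_x$. Hence only $O(\beta d^2)$ pairs $(x,y)\in X_1\times Y_1$ have $y\in N^+(x)$. By Claim~\ref{clm:typical} and \eqref{eq:X}, all but $O(\sqrt\beta d^2)$ ordered pairs $(x,x')$ in $X_1$ therefore satisfy
\[
x'\in N^+(x)\qquad\text{and}\qquad c(xx')\ne c_x.
\]
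Let $J$ consist of the edges for which this holds in both directions. Then $J$ is properly coloured, avoids $c_x$ at each $x$, and misses $O(\sqrt\beta d^2)$ pairs in $X_1$.

Finally, delete each vertex of $X_1\cup Y_1$ that misses more than $\beta^{1/4}d$ of its possible neighbours in $J$ or in $J'$. There are $O(\beta^{1/4}d)$ such vertices. As $\beta\ll\eta$, the remaining sets form a $(d,\eta)$-extremal pair.
\end{proof}

\section{Graphs with several cores}\label{sec:cores}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Let $A_1,\dots,A_k$ be the cores, and start with $B_i=A_i$. While the set $S$ of unassigned vertices is nonempty, we have $\delta^c(S)<(1-\beta)d$. So some $v\in S$ sends more than $\beta d$ colours to the assigned vertices. Add $v$ to a part to which it sends the most colours; this number is at least $\beta d/k\ge3$. We end with a partition of $V(G)$. Order the vertices by their time of assignment, with the cores first.

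\begin{claim}\label{clm:cross}
Let $u,v\in B_i$ be distinct and let $a,b$ be colours. Then $G[B_i]$ has a properly coloured path from $u$ to $v$ with at least $3d/4$ vertices, whose first colour is not $a$ and whose last colour is not $b$.
\end{claim}

\begin{proof}[Proof of claim]
Grow two disjoint properly coloured paths from $u$ and $v$, avoiding $a$ and $b$ as their respective first colours. Until both current ends lie in $A_i$, extend the later one to an earlier vertex of $B_i$. Only one colour and the other current end need to be avoided, so this is possible. Thus we may assume that $u,v\in A_i$.

Choose $R\subseteq A_i\setminus\{u,v\}$ by keeping each vertex independently with probability $1/10$. By Chernoff's bound, we may assume that $|R|\le0.161d$ and that every vertex of $A_i$ sends at least $0.089d$ colours to $R$ and at least $0.8d$ colours to $A_i\setminus R$. Greedily find a properly coloured path in $A_i\setminus(R\cup\{v\})$ which starts at $u$, avoids $a$ as its first colour, and has $\lceil3d/4\rceil$ vertices. Let $u'$ be its other end. Lemma~\ref{lem:connect}, applied to $G[R\cup\{u',v\}]$, completes the path.
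\end{proof}

In particular, each part is connected. For a nonempty $I\subseteq[k]$, define an edge-coloured graph $\Gamma_I$ as follows. Start with the vertex set $I$. For each edge $uv$ of $G$ with $u\in B_i$, $v\in B_j$ and distinct $i,j\in I$, add two new vertices. Join both of them to $i$ in colour $u$ and to $j$ in colour $v$.

A properly coloured cycle in $\Gamma_I$ would give a cyclic sequence of at least two distinct parts, joined by edges of $G$ that enter and leave each part at different vertices. By Claim~\ref{clm:cross}, this would give $\pc(G)\ge3d/2$. So Theorem~\ref{thm:Yeo} applies to $\Gamma_I$. The vertex it provides is not a new vertex, since the two neighbours of a new vertex receive different colours from it and are connected through its twin. Hence it is some $i\in I$. This means that each component of $G[\bigcup_{j\in I\setminus\{i\}}B_j]$ has at most one neighbour in $B_i$. Starting from $I=[k]$, remove such an index repeatedly, and relabel the parts in the order of removal. This proves (i).

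Let $z$ and $p$ be as in (ii). If $z\in A_i$, then $d^c(z,B_i)\ge0.9d$. Otherwise, when $z$ was assigned, it sent more than $\beta d$ colours to the current parts in total, and at most $d^c(z,B_i)$ to each of them. By (i), it has at most one neighbour in each of $B_1,\dots,B_{i-1}$. Therefore
\[
\beta d<k+(p+1)\,d^c(z,B_i)\le\beta d/2+2p\,d^c(z,B_i),
\]
which proves (ii).
\end{proof}

\end{document}
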